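\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\he}{\hat{e}}
\newcommand{\hM}{\hat{M}}
\newcommand{\ar}{\operatorname{ar}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1.}\ }
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Contact Homology of Genus One Open Books\\ via the Holomorphic 0-Surgery Model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We decide, for every monodromy of a torus with one boundary component, whether the contact homology of the open book vanishes. It is nonzero exactly when the monodromy is a product of positive Dehn twists or has fractional Dehn twist coefficient at least $1$. The main case is that of coefficient $1/2$. There we use Yau's holomorphic 0-surgery model to express the differential by empty lattice parallelograms, and we recover a positive factorization from any augmentation.
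\end{abstract}

\section{Introduction}

Throughout, $\Sigma$ is a torus with one boundary component, and contact structures are positive and cooriented. For a mapping class $\phi$ of $\Sigma$ we write $(M_\phi,\xi_\phi)$ for the contact manifold supported by $(\Sigma,\phi)$, and $c(\phi)$ for the fractional Dehn twist coefficient. We call $\phi$ \emph{positive} if it is a product, possibly empty, of positive Dehn twists. Let $\tau,\tau'$ be the positive twists along two curves meeting once, and put $\Delta=\tau\tau'\tau$.

Yau \cite{Y1} constructed a model in $\C^2$ in which the 0-surgery along the binding of an open book is holomorphic, and used it to compute the cylindrical contact homology of $\xi_\phi$ for $\phi=\tau^\sigma$, $\sigma\geq1$. The cylindrical theory is the linearization of the contact homology algebra at the trivial augmentation. So for any other monodromy the first question is whether this algebra can be linearized at all, or whether its homology $CH$ is zero.

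Colin and Honda \cite{CH} studied periodic monodromies, and pseudo-Anosov monodromies with $n$ boundary prongs and $c(\phi)=k/n$. They found an augmentation whenever $k\geq2$, and pointed out that $k=1$ is beyond their method. On $\Sigma$ this is the case $c(\phi)=1/2$. The contact structures in question are tight, with nonzero Ozsv\'ath--Szab\'o invariant \cite{Ba,HKM2}, and Lisca \cite{Li} proved that they are Stein fillable only when $\phi$ is positive. We answer the question for all monodromies of $\Sigma$.

\begin{theo}\label{main}
For every mapping class $\phi$ of $\Sigma$ the following are equivalent.
\begin{enumerate}
\item[(a)] $CH(M_\phi,\xi_\phi)\neq0$.
\item[(b)] The contact homology algebra has an augmentation over $\C$, so that a linearized contact homology is defined.
\item[(c)] $\phi$ is positive, or $c(\phi)\geq1$.
\end{enumerate}
\end{theo}

The main content is (a)$\Rightarrow$(c). It rests on a computation of the differential. Let $\phi$ be pseudo-Anosov with $c(\phi)=1/2$. Then $\phi$ acts on $T=\R^2/\Z^2$ by $-A$, where $A\in SL_2(\Z)$ and $\operatorname{tr}A>2$. Let $o$ be the origin of $T$. Suppose $r\in\R^2$ projects to a point of least period two under $-A$. For $u\in\R^2$ let $P(u)$ be the closed parallelogram with vertices
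\begin{equation}\label{vert}
q=r-u,\qquad r'=q-Au,\qquad p=r-Au,\qquad r.
\end{equation}
Let $U_r$ be the set of $u$, modulo $u\sim Au$, such that $\det(u,Au)>0$, the points $p,q$ project to fixed points, and $P(u)$ contains no lattice point other than possibly $p$ and $q$.

\begin{theo}\label{diff}
There are a nondegenerate contact form for $\xi_\phi$ and an admissible almost complex structure with the following properties. Each fixed point $p\neq o$ gives an even generator $\gamma_p$ with $\partial\gamma_p=0$. Each orbit of least period two gives a generator $\gamma_r$ with
\begin{equation}\label{dr}
\partial\gamma_r=\sum_{u\in U_r}k_u\,\gamma_p\gamma_q ,
\end{equation}
where $\gamma_o$ stands for $1$ and every $k_u$ is an odd integer.
\end{theo}

Together with the tightness quoted above, Theorem \ref{main} gives a dichotomy.

\begin{cor}
If $c(\phi)=1/2$, then $\xi_\phi$ is either Stein fillable, or tight with vanishing contact homology.
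\end{cor}

The second alternative holds for $\Delta^2\tau^{-m}$ and for the pseudo-Anosov classes $\Delta^2(\tau\tau'^{-2})^m$ when $m\geq5$, since their exponent sums are too small for them to be positive. Tight contact structures with $CH=0$ were first found by Avdek \cite{A}. The examples of Li and Zhou \cite{LZ}, and the much larger family of Avdek, Li and Zhou \cite{ALZ}, are contact $1/k$-surgeries on knots in $S^3$. Ours are in general not of this kind: for even $m$, the class $\Delta^2\tau^{-m}$ gives $H_1=\Z_2\oplus\Z_2$. We also recover Lisca's theorem for $c(\phi)=1/2$, by holomorphic curves in place of gauge theory. We do not compute the homology groups in the cases where they are nonzero, nor the integers $k_u$ beyond their parity.

Several ingredients have earlier sources. The surgery in Section \ref{surg} is Yau's, and the passage from stable Hamiltonian structures to contact forms follows Wendl \cite{W}. Pairs of pants built from parallelograms go back to Fried \cite{F}; see Dehornoy and Shannon \cite{DS} for torus bundles. Lattice polygons describe the curves for a Dehn twist in the work of Hutchings and Sullivan \cite{HS}. Lemma \ref{pick} is a version of the known expression of linking numbers in torus bundles by Dedekind sums (compare \cite{BCG}). Our argument ends with a lattice embedding, as Lisca's does.

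Section \ref{back} collects background. Section \ref{model} counts the curves and proves Theorem \ref{diff}. Section \ref{appl} studies the polynomials (\ref{dr}) and proves Theorem \ref{main}.

\section{Background}\label{back}

\subsection{Contact homology}

\head{The algebra}
We use Pardon's construction \cite{P}. To a nondegenerate contact form $\lambda$, an admissible almost complex structure on $\R\times M$ and an auxiliary choice, it assigns a $\Z_2$-graded differential algebra $(\cA(\lambda),\partial)$ over $\Q$. This algebra is free supercommutative on the good Reeb orbits. An orbit with linearized return map $\Lambda$ is even if $\det(\Lambda-I)>0$. The homology is $CH(M,\xi)$. We need three facts.
\begin{enumerate}
\item[(P1)] $\partial\gamma$ is a virtual count of genus zero curves with one positive end at $\gamma$. An empty compactified moduli space contributes zero, and a regular one of dimension zero contributes its signed count \cite[Theorem 1.1]{P}.
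\item[(P2)] An exact cobordism with positive end $(M_+,\lambda_+)$ and negative end $(M_-,\lambda_-)$ gives a unital chain map of algebras $\cA(\lambda_+)\to\cA(\lambda_-)$ that does not increase action. For $M_-=\emptyset$ the target is $\Q$.
\item[(P3)] $CH=0$ for overtwisted contact structures \cite{Y2,BvK}.
\end{enumerate}

\head{Augmentations}
An \emph{augmentation} is a unital algebra map $\cA(\lambda)\to\C$ that vanishes on odd elements and on the image of $\partial$. Its existence implies $CH\neq0$, and by (P2) is independent of all choices. A positive $\phi$ gives a Stein filling, hence an augmentation. Inserting a positive twist into a word for $\phi$ amounts to a Legendrian surgery. So (P2) gives the following.

\begin{lem}\label{mono}
Let $\phi_+$ be obtained from $\phi_-$ by inserting positive twists. If $\xi_{\phi_-}$ has an augmentation, so does $\xi_{\phi_+}$. If $CH(\xi_{\phi_+})=0$, then $CH(\xi_{\phi_-})=0$.
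\end{lem}

\subsection{Monodromies and mapping tori}\label{mcg}

\head{The mapping class group}
The positive twist $\tau_v$ along a primitive vector $v\in\Z^2$ acts on homology by $x\mapsto x+\det(v,x)v$. We take $\tau=\tau_{(1,0)}$ and $\tau'=\tau_{(0,1)}$. The mapping class group is the braid group on $\tau,\tau'$. The kernel of its map to $SL_2(\Z)$ is generated by the boundary twist $\Delta^4$, whose exponent sum is $12$.

The group is also the preimage of $SL_2(\Z)$ in the universal cover of $SL_2(\R)$, so it acts on the universal cover of the circle of directions. The number $c(\phi)$ is the mean clockwise rotation of this action, measured in full turns. For instance, $\Delta$ is a clockwise quarter turn. A class is determined by its matrix together with either $c$ or its exponent sum.

Let $\phi$ be represented by a path $G_t$ in $SL_2(\R)$ with $G_0=I$. Then $M_\phi$ is obtained from the mapping torus of $G_1:T\to T$ by surgery along the orbit of $o$. The meridians of the binding are the nearby curves on which $G_tx$ is constant.

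\head{Normal forms}
A periodic $\phi$ is conjugate to a power of $\tau\tau'$ or of $\Delta$, so it is positive if $c(\phi)\geq0$. Otherwise $c=c(\phi)\in\frac12\Z$. Then either $\phi$ is conjugate to $\Delta^{4c}\tau^m$, or $\phi$ is pseudo-Anosov with matrix $(-1)^{2c}A$, $\operatorname{tr}A>2$.

In the last case put $\ar(u)=\det(u,Au)$. The set $\{\ar>0\}$ is a union $\pm C$ of two opposite open quadrants between the eigenlines of $A$. Let $v_k$, $k\in\Z$, be the lattice points on the boundary of the convex hull of $C\cap\Z^2$, in counterclockwise order. It is classical \cite[\S2]{Hi} that for some $N\geq1$
\[
\det(v_k,v_{k+1})=1,\qquad v_{k-1}+v_{k+1}=m_kv_k,\qquad Av_k=v_{k+N},
\]
where the integers $m_k\geq2$ are $N$-periodic and not all equal to $2$. Up to conjugation,
\begin{equation}\label{normal}
\phi=\Delta^{4c}\prod_{k=1}^N\Delta^{-1}\tau^{m_k}.
\end{equation}
Indeed, right multiplication by the matrix of $\Delta^{-1}\tau^{m_k}$ takes the frame $(v_{k-1},v_k)$ to $(v_k,v_{k+1})$. So in the basis $v_0,v_1$ the product has matrix $A$. It turns $v_0$ to $v_N$ inside $C$, so its twist coefficient is $0$.

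\section{The 0-surgery model for a hyperbolic monodromy}\label{model}

In this section $\phi$ has matrix $-A$ with $\operatorname{tr}A>2$, and $c(\phi)=1/2$. We write $M=M_\phi$, denote the binding by $B$, and put
\[
\hM=(T\times\R)/\big((x,t+1)\sim(-Ax,t)\big).
\]
The area form of $T$ gives a closed 2-form $\omega_0$ on $\hM$, with kernel $\partial_t$. The \emph{period} of a closed orbit is its degree over the $t$-circle. Let $\gamma_x$ be the orbit through a periodic point $x$. In $\hM$ we also write $\he$ for $\gamma_o$.

\subsection{Pairs of pants and parallelograms}\label{pants}

The group $\pi_1(\hM)$ consists of the affine maps $x\mapsto(-A)^kx+v$, $v\in\Z^2$. For $k>0$ such a map has a unique fixed point, and its centralizer is the cyclic stabilizer of that point. So each free homotopy class of positive period contains exactly one orbit, and every cylinder from an orbit to itself has $\omega_0$-area zero. The fixed points of the maps with $k=1$ form the lattice $L=(1+A)^{-1}\Z^2$.

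Let $r$ have least period two, and let $F$ be the map with $k=2$ fixing $r$. Consider pairs of pants with positive end $\gamma_r$ and two labelled negative ends of period one. Their homotopy classes are the factorizations $F=fg$ into maps with $k=1$, up to conjugation by $F$. Let $p,q$ be the fixed points of $f,g$, and put $r'=g(r)$ and $u=r-q$. Then (\ref{vert}) holds, and $u\in r+L$ determines the factorization. Conjugation by $F$ replaces $u$ by $A^2u$. Exchanging the labels replaces $(f,g)$ by $(fgf^{-1},f)$, and $u$ by $Au$. Thus the unlabelled classes are the elements of $r+L$ modulo $A$.

Cut the pair of pants along two arcs running from the negative ends to the positive end. We get a disc mapping to $\R^2$, with boundary loop
\begin{equation}\label{loop}
\Gamma=g\sigma_1-\sigma_2+f\sigma_2-\sigma_1 ,
\end{equation}
where $\sigma_1$ runs from $q$ to $r$ and $\sigma_2$ from $p$ to $r'$. Since $f,g$ preserve area, the signed area enclosed by $\Gamma$ is independent of the paths. For straight paths $\Gamma=\partial P(u)$. So the $\omega_0$-area of the class is $\ar(u)$.

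\head{Intersection with $\he$}
Choose the $\sigma_i$ to avoid $\Z^2$. If $q\in\Z^2$, start $\sigma_1$ at a nearby point $x$ and close up $\Gamma$ with $-\delta$. Here $\delta$ is a short path from $g(x)$ to $x$ that turns counterclockwise around $q$ by an angle in $(0,2\pi)$. Because $c(\phi)=1/2$, this replaces the end $\he$ by a meridian of $B$. Do the same at $p$ if $p\in\Z^2$.

Let $n(u)$ be the sum of the winding numbers of $\Gamma$ around all lattice points. It is the intersection number of the resulting surface with $\he$, and does not depend on the choices.

Suppose $\ar(u)>0$, and take almost straight paths. Then $\delta$ cuts off a corner of $P(u)$. Lattice points on the open sides are paired by $f$ and $g$, and exactly one of each pair is enclosed. Hence
\begin{equation}\label{npos}
n(u)\geq0,\qquad\text{and}\quad n(u)=0\ \Longleftrightarrow\ u\in U_r .
\end{equation}

\subsection{The linear model}

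Choose linear coordinates with $\omega_0=dx_1\wedge dx_2$ and $A=\operatorname{diag}(e^\kappa,e^{-\kappa})$. Put
\[
\zeta=e^{\kappa t}x_1+ie^{-\kappa t}x_2,\qquad z=e^{-i\pi t}\zeta .
\]
Then $z$ is a well-defined normal coordinate near $\he$, and the meridians of $B$ are the curves $z=\mathrm{const}$. Let $j_0$ be the complex structure on the fibers for which $\zeta$ is holomorphic.

A vector field $R$ with $dt(R)=1$ and a complex structure $j$ on the fibers define an almost complex structure on $\R_s\times\hM$, sending $\partial_s$ to $R$. For all such structures the function $Z=e^{2\pi(s+it)}$ is holomorphic. On a holomorphic pair of pants as above, $Z$ is a rational function with one double pole and two simple zeros. After an $\R$-translation, the domain is therefore $S=\C\setminus\{\pm1\}$ with coordinate $y$, and
\begin{equation}\label{cover}
Z=e^{2\pi i\theta}(y^2-1).
\end{equation}
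So the curve is a section of a torus bundle over $S$, and the bundle depends on one parameter $\theta\in\R/\Z$. From now on curves are counted modulo $\R$-translation.

\begin{lem}\label{linear}
For $(R,j)=(\partial_t,j_0)$, a class $u$ with $\ar(u)>0$ contains exactly one curve. It is regular of index $1$.
\end{lem}

\begin{proof}
Cut $S$ along the real rays $|y|>1$. On the cut surface $t=t_0+\theta$, where $0<t_0<1$ is independent of $\theta$. Fix $(f,g)$ representing the class. The pair has trivial centralizer, so a curve in the class is the same as a \emph{real} number $\theta$ and a map $x$ from the cut surface to $\R^2$ with the following properties. The boundary values of $x$ are related by $f$ and $g$ as in (\ref{loop}), $x$ tends to $q,r',p,r$ at the four ends, and
\begin{equation}\label{CR}
dx_2=e^{2\kappa(t_0+\theta)}*dx_1 .
\end{equation}

Translate so that $q=0$, and let $u$ range over all of $\R^2$. The boundary and asymptotic conditions are then linear in $(u,x)$. With $W^{1,4}$ convergence at the ends, the pairs $(u,x)$ form a Banach space. On it we have the linear operator $\mathcal Dx=dx_2-e^{2\kappa t_0}*dx_1$.

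On the subspace $u=0$, this is a Cauchy--Riemann operator. In the trivialization given by $z$, an orbit of period $k$ has Conley--Zehnder index $-k$. So the index on this subspace is $\chi(S)-2+1+1=-1$, and $\mathcal D$ has index $1$.

For $(u,x)\in\ker\mathcal D$, Stokes' theorem gives
\[
\ar(u)=\int dx_1\wedge dx_2=\int e^{2\kappa t_0}\,dx_1\wedge*dx_1 .
\]
This is positive unless $x$ is constant, in which case $x=0$ and $u=0$. So $\ker\mathcal D$ maps injectively to a linear subspace of $\R^2$ contained in $\pm C\cup\{0\}$. Hence this subspace is a line and $\mathcal D$ is onto.

Finally, $(u,x)$ solves (\ref{CR}) exactly when $(A^\theta u,A^\theta x)\in\ker\mathcal D$. The hyperbola $\theta\mapsto A^\theta u$ meets the line exactly once, and transversally. This gives existence, uniqueness and regularity.
\end{proof}

\subsection{Making $\he$ elliptic}\label{ell}

Near $\he$ the flow is generated by the Hamiltonian $\kappa\zeta_1\zeta_2$, where $\zeta=\zeta_1+i\zeta_2$. Let $\chi(|\zeta|)$ be a bump function equal to $1$ near $0$. Choose its support so small that trajectories meeting it stay, for time two, in a tube around $\he$ that is disjoint from the other orbits of period at most two. For small $\nu>0$ and $\mu\in[0,1]$, use instead the Hamiltonian
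\[
(1-\mu\chi)\,\kappa\zeta_1\zeta_2-\tfrac12\mu\nu\chi|\zeta|^2 .
\]
For $\mu=1$, on some smaller tube $|z|<r_0$, the flow is
\begin{equation}\label{rot}
\dot z=-2\pi i\rho z,\qquad \rho=\tfrac12-\tfrac{\nu}{2\pi}.
\end{equation}
We take $\rho$ irrational.

For $\nu=0$ each half-axis is invariant, so $\arg\zeta$ changes by at most $\pi/2$ along any trajectory. In polar coordinates the flow extends smoothly to $|\zeta|=0$. By compactness, for small $\nu$ and all $\mu$, the argument changes by less than $\pi$ in time one, both for the flow and for its linearization at $0$. An orbit of period one in the tube satisfies $\zeta(t+1)=-\zeta(t)$. So $\he$ is the only such orbit, and it is nondegenerate for all $\mu$.

Decrease $r_0$ slightly, and end the deformation with a small generic Hamiltonian perturbation supported in the part $|z|\geq r_0$ of the tube. This makes all orbits nondegenerate \cite{R}. We obtain vector fields $R_\mu$ with $dt(R_\mu)=1$, spanning the kernels of closed 2-forms $\omega_\mu$, with these properties.
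\begin{enumerate}
\item[(R1)] $\omega_\mu-\omega_0=d(H_\mu dt)$, where $H_\mu$ is supported in the tube and vanishes on $\he$.
\item[(R2)] The orbits of period one are the $\gamma_p$, $p\in L/\Z^2$, and they are nondegenerate. Every new orbit of period two is homotopic to $\he^2$.
\item[(R3)] $R_1$ is nondegenerate and is given by (\ref{rot}) on $|z|<r_0$.
\end{enumerate}

Let $j_\mu$ be a generic path of fiberwise complex structures, starting at $j_0$ and equal to $j_0$ on the tube. Genericity gives transversality, for the following reason. Our curves approach the simple orbit $\gamma_r$ through one end only. By the asymptotic formula, this end contains an open set that is transverse to the fibers and to $\langle\partial_s,R_\mu\rangle$, and whose projection to $\hM$ is embedded and misses the rest of the curve. There, variations of $j$ produce arbitrary variations of the normal Cauchy--Riemann equation. So the usual Sard--Smale argument applies (compare \cite[Lemma 9.12]{Hu}).

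\begin{lem}\label{odd}
For $(R_1,j_1)$, the number of curves in the class $u$ is finite and odd if $\ar(u)>0$, and is zero otherwise.
\end{lem}

\begin{proof}
By (R1) the $\omega_\mu$-area of the class is $\ar(u)$, and a curve with ends on distinct orbits has positive area. This proves the last claim.

Let $\ar(u)>0$, and consider the curves in this class for all $\mu\in[0,1]$. They solve Floer's equation over the compact family (\ref{cover}), with fixed energy. There is no bubbling, since $\pi_2(T)=0$. A cylinder breaking off at an end would join orbits freely homotopic to $\gamma_r$, $\gamma_p$ or $\gamma_q$. By (R2) each of these classes contains a single orbit, which is nondegenerate. The cylinder would therefore have area zero and be trivial. So the curves form a compact one-dimensional cobordism, and Lemma \ref{linear} gives the parity.
\end{proof}

\subsection{The 0-surgery}\label{surg}

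On $\R\times\{|z|<r_0\}$ the functions
\[
z_1=e^{-2\pi\rho s}z,\qquad z_2=Z
\]
are holomorphic coordinates, with image $\{z_2\neq0,\ |z_1||z_2|^\rho<r_0\}$. This is Yau's model \cite[\S3]{Y1}. Remove $\{z_1=0\}=\R\times\he$, and add $\{z_2=0,\ z_1\neq0\}$. We get an almost complex manifold $(X,J)$ with the free $\R$-action $(e^{-2\pi\rho s}z_1,e^{2\pi s}z_2)$. The quotient is $M$, and the added set is $\R\times B$.

Near $B$ we have coordinates $\vartheta=\arg z$ and $z'=|z|^{1/\rho}e^{2\pi it}$. The field $R_1=\partial_t-2\pi\rho\,\partial_\vartheta$ extends to a smooth field $R$ on $M$. It is positively transverse to the pages, and $B$, with its boundary orientation, is a nondegenerate orbit of period $1/\rho>2$.

Let $b(|z|)$ be nonincreasing, equal to $1$ near $0$ and to $0$ near $r_0$. Define a height function $\tilde s$ on $X$ by
\[
d\tilde s=ds-\frac{b}{2\pi\rho}\,d\log|z| ,
\]
with $\tilde s=s$ outside the tube. Near $\R\times B$ it equals $-\log|z_1|/2\pi\rho$ up to a constant. So it is smooth and identifies $X$ with $\R\times M$. We have $R\tilde s=0$ and
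\[
\lambda_0:=-d\tilde s\circ J=(1-b)\,dt-\frac{b}{2\pi\rho}\,d\vartheta .
\]
On the tube $\omega_1=|z|\,d|z|\wedge(d\vartheta+2\pi\rho\,dt)$. Multiply it by a positive function of $|z|$ so that it becomes $d|z'|^2\wedge(d\vartheta+2\pi\rho\,dt)$ near $B$. This gives a closed, nowhere vanishing 2-form $\omega$ on $M$, and
\begin{equation}\label{shs}
\iota_R\omega=0,\qquad\lambda_0(R)=1,\qquad d\lambda_0=G\omega\quad\text{with }G\geq0 .
\end{equation}
Thus $(\omega,\lambda_0)$ is a stable Hamiltonian structure and $J$ is adapted to it.

\begin{lem}\label{corr}
A curve in $\R\times\hM$ in the class $u$ closes up to a curve in $X$, meeting $\R\times B$ transversally in place of each end at $\he$, if and only if $n(u)=0$.
\end{lem}

\begin{proof}
At an end on $\he$, the function $z_2$ is a local coordinate vanishing at the puncture, and $|z_1||z_2|^\rho\to0$. Since $\rho<1$, the function $z_1$ extends holomorphically over the puncture. Adding a small constant to $z_1$ near the puncture makes the end wind like a meridian. So $n(u)$ is the number of zeros of $z_1$ with multiplicity, those at the punctures included. The curve closes up in $X$ exactly when there are none.
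\end{proof}

Conversely, a curve in $X$ with ends away from $B$ that meets $\R\times B$ transversally becomes a curve in $\R\times\hM$ when the intersection points are removed.

The transversality argument of Section \ref{ell} applies in $X$ too. So we may assume that the curves in $X$ given by Lemma \ref{corr} are regular. They are isolated by Lemma \ref{odd}, hence have index $1$.

\subsection{Passing to a contact form}\label{cont}

Since $H_1(M)=\Z^2/(1+A)\Z^2$ is finite, $\omega=d\beta$ for some $\beta$. By (\ref{shs}), for small $\epsilon>0$ the form
\[
\lambda_\epsilon=\lambda_0+\epsilon\beta
\]
is contact, with Reeb field a positive multiple of $R$. So it is nondegenerate and defines $\xi_\phi$. Transport $J$ from $\ker\lambda_0$ to $\ker\lambda_\epsilon$ by projection along $R$. This gives admissible structures $J_\epsilon$ depending smoothly on $\epsilon\geq0$, with $J_0=J$.

\begin{proof}[Proof of Theorem \ref{diff}]
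Let $\epsilon\geq0$ be small. Take a genus zero $J_\epsilon$-curve whose only positive end is $\gamma_p$ with $p\neq o$, or $\gamma_r$. Let $k\in\{1,2\}$ be the period of that end. The actions of the negative ends add up to at most that of the positive end. Since $1/\rho>2$, no negative end covers $B$.

Apply Stokes' theorem to $dt$ on $M\setminus B$. It shows that the periods of the negative ends and the multiplicities of the intersections with $\R\times B$ add up to $k$. All these numbers are positive. Removing the intersection points leaves a planar surface in $\hM$, whose new ends are homotopic to iterates of $\he$.

If this surface is a cylinder, then by (R2) its negative end equals its positive end. As $\omega$ is exact, the curve is trivial. Otherwise $k=2$, and the surface is a pair of pants as in Section \ref{pants}.

In particular no nontrivial curve has positive end $\gamma_p$, so $\partial\gamma_p=0$. The generator $\gamma_p$ is even because $\det(-A-I)>0$.

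It also follows that the curves with positive end $\gamma_r$ cannot break. Indeed, nonconstant components without a positive end are excluded by (\ref{shs}) and the exactness of $\omega$. So every component of a genus zero building has exactly one positive end, and everything below the top pair of pants is trivial.

The structures $(\omega,\lambda_\epsilon)$ converge in $C^\infty$ as $\epsilon\to0$, and they have the same nondegenerate orbits. The compactness theorem of \cite{BEHWZ} applies to such a family, as in \cite{W}. Hence there are finitely many $J$-curves with positive end $\gamma_r$, and any sequence of such $J_\epsilon$-curves with $\epsilon\to0$ has a subsequence converging to one of them. The $J$-curves are regular of index $1$. By the implicit function theorem, for small $\epsilon$ the $J_\epsilon$-curves are regular and in bijection with them, with the same ends. There are only finitely many orbits $\gamma_r$, so one $\epsilon$ serves for all.

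All the ends are simple orbits. So by (P1) each curve in the class $u$ contributes $\pm\gamma_p\gamma_q$ to $\partial\gamma_r$, with $\gamma_o=1$. By Lemmas \ref{odd} and \ref{corr} and by (\ref{npos}), the number of these curves is odd if $u\in U_r$ and zero otherwise.
\end{proof}

\section{Contact homology of the open books}\label{appl}

The main step is the following.

\begin{prop}\label{key}
Let $\phi$ be pseudo-Anosov with $c(\phi)=1/2$. If the polynomials (\ref{dr}) have a common complex zero, then $\phi$ is positive.
\end{prop}

We use the normal form (\ref{normal}). If $N=1$, then $\phi=\Delta\tau^{m_1}$ is positive, so assume $N\geq2$. We attach a polytope in $\R^N$ to a common zero, show that its edges have very special directions, and read off the factorization from them.

\subsection{An energy formula}

Put $\ell_k(x)=\det(v_k,x)$, so that $\ell_{k+N}(Ax)=\ell_k(x)$. The pair $(\ell_k,\ell_{k+1})$ is a system of coordinates that preserves the lattice and the signed area. For a real sequence $X=(X_k)_{k\in\Z}$ put
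\[
(DX)_k=m_kX_k-X_{k-1}-X_{k+1},\qquad E_i(X)=\tfrac12\sum_{k=1}^{iN}X_k(DX)_k\quad(i=1,2).
\]
The kernel of $D$ consists of the sequences $\ell(x)=(\ell_k(x))_k$. We call $X$ \emph{antiperiodic} if $X_{k+N}=-X_k$. On $2N$-periodic sequences the bilinear form
\begin{equation}\label{form}
\sum_{k=1}^{2N}X_k(DX')_k=\sum_{k=1}^{2N}\Big((m_k-2)X_kX'_k+(X_{k+1}-X_k)(X'_{k+1}-X'_k)\Big)
\end{equation}
is positive definite. So $D$ is invertible on $N$-periodic sequences and on antiperiodic sequences.

A \emph{lift} of $x\in T$ is a sequence with $X_k\equiv\ell_k(x)+\frac12\pmod 1$. It is \emph{reduced} if $|X_k|\leq\frac12$ for all $k$. A sequence is a lift of some point exactly when $(DX)_k\equiv m_k/2\pmod 1$ for all $k$. Fixed points of $-A$ are the points with antiperiodic lifts, and fixed points of $A^2$ are the points with $2N$-periodic lifts.

For a fixed point $p$, let $h(p)$ be the minimum of $E_1$ over its antiperiodic lifts, and call the minimizers \emph{minimal lifts}. For $r$ of least period two, let $h(r)$ be the minimum of $E_2$ over its $2N$-periodic lifts.

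\begin{lem}\label{min}
For a point other than $o$, these minima are attained at every reduced lift with the required periodicity. For the origin,
\[
h(o)=\tfrac12+\tfrac18\sum_{k=1}^N(m_k-2).
\]
This value is attained at each of the antiperiodic sequences $\Theta^i$ that equal $\frac12$ for $i<k\leq i+N$.
\end{lem}

\begin{proof}
The entries of a lift of $o$ lie in $\Z+\frac12$, and an antiperiodic lift is not constant. So the statement about $o$ follows from (\ref{form}).

Let $X$ be a reduced $2N$-periodic lift of $x\neq o$. Two consecutive $\ell_k(x)$ are never both integers, so $|X_{k+1}-X_k|<1$. For a proper interval $I\subset\Z/2N\Z$,
\[
E_2(X\pm\mathbf 1_I)-E_2(X)=\pm\sum_{k\in I}(DX)_k+\tfrac12\sum_{k\in I}(m_k-2)+1 .
\]
This is an integer, and by (\ref{form}) it exceeds $-1$. So it is nonnegative. For $I=\Z/2N\Z$ the difference is nonnegative directly by (\ref{form}).

Any $2N$-periodic integer sequence $V$ is the sum of the functions $\pm\mathbf 1_I$, where $I$ runs over the components of the sets $\{\pm V\geq j\}$, $j\geq1$. Where they are nonzero, these functions have the sign of $V$, and their jumps have the sign of the jumps of $V$. So any two of them pair nonnegatively under (\ref{form}). Hence $E_2(X+V)\geq E_2(X)$. This covers the antiperiodic case too, where $E_2=2E_1$.
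\end{proof}

\begin{lem}\label{pick}
If $r$ has least period two and $u\in r+L$, then
\[
n(u)=\ar(u)+h(r)-h(p)-h(q).
\]
\end{lem}

\begin{proof}
Define the \emph{defect} of a loop in $\R^2\setminus\Z^2$ to be its signed area minus the sum of its winding numbers around lattice points. Let $\mathcal G_k$ be the grid formed by the lines $\ell_k\in\Z+\frac12$ and $\ell_{k+1}\in\Z+\frac12$.

We claim that a loop made of edges of $\mathcal G_{k-1}$, edges of $\mathcal G_k$, and segments on the lines $\ell_k\in\Z+\frac12$ has defect zero. Use the coordinates $(w,\ell_k)$ with $w=-\ell_{k+1}$. Each piece on which $\ell_k$ is not constant changes $\ell_k$ by $\pm1$. It crosses a line $\ell_k\in\Z$ at its midpoint, where $w\in\Z+\frac12$. Summing over these midpoints, the area is $\sum\pm w$ and the total winding number is $\sum\pm(w-\frac12)$. The two agree because the signs add up to zero.

Let $x\notin\Z^2$ be given with a reduced lift $\eta$. Let $\bar x_k$ be the vertex of $\mathcal G_k$ with $\ell_k(x-\bar x_k)=\eta_k$ and $\ell_{k+1}(x-\bar x_k)=\eta_{k+1}$. The triangle $(x,\bar x_k,\bar x_{k-1})$ has signed area $\frac12\eta_k(D\eta)_k$. It meets the lines $\ell_k\in\Z$ at most in $x$, so it contains no lattice point. Write $H(x)=E_1(\eta)$.

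For a path $\sigma$ from $x$ to $x'$, let $\Phi_k(\sigma)$ be the defect of the following loop: go straight from $\bar x_k$ to $x$, follow $\sigma$, go straight to $\bar x'_k$, and return in $\mathcal G_k$. By the claim, $\Phi_k$ is well defined and additive, and $\Phi_k(\sigma)-\Phi_{k-1}(\sigma)$ is the area of the triangle at $x'$ minus that at $x$. Thus
\[
\Phi_N(\sigma)-\Phi_0(\sigma)=H(x')-H(x).
\]

Suppose $p,q\notin\Z^2$. Give them reduced antiperiodic lifts. Give $r$ a reduced $2N$-periodic lift $Y$, and give $r'$ the lift $(-Y_{k+N})_k$. The maps $f,g$ carry $\mathcal G_0$ to $\mathcal G_N$ and respect these choices. So $\Phi_N(g\sigma_1)=\Phi_0(\sigma_1)$ and $\Phi_N(f\sigma_2)=\Phi_0(\sigma_2)$. The defect of (\ref{loop}) is therefore
\[
\ar(u)-n(u)=H(p)+H(q)-H(r)-H(r').
\]
Since $H(r)+H(r')=E_2(Y)$, Lemma \ref{min} gives the formula.

If $q\in\Z^2$, the same computation holds with $H(x)-\Phi_N(\delta)$ in place of $H(q)$, in the limit $x\to q$. Take $x$ with $\ell_k(x-q)>0$ for $0\leq k\leq N+1$. Then $\eta_k\to-\frac12$ for these $k$, so $H(x)\to\frac18\sum(m_k-2)$.

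The vertices of $\mathcal G_N$ attached to $g(x)$ and $x$ are opposite corners of the cell centered at $q$. The loop defining $\Phi_N(\delta)$ follows a diagonal of this cell and passes $q$ counterclockwise. Let it return clockwise along two sides. Its winding numbers are then zero, and its area tends to $-\frac12$. So $H(x)-\Phi_N(\delta)\to h(o)$. The case $p\in\Z^2$ is treated in the same way.
\end{proof}

Now let $Y$ be any $2N$-periodic lift of a point $r$; we allow $r\in L$. Let $u\in r+L$, with $p,q$ as in (\ref{vert}). Put
\[
S_k=Y_k-Y_{k+N},\qquad W_k=Y_k+Y_{k+N},\qquad \alpha_k(u)=W_k-\ell_k(u)-\ell_{k+N}(u).
\]
Let $\eta^i$ be the antiperiodic sequence equal to $Y-\ell(u)$ for $i<k\leq i+N$. It is a lift of $q$, and $S-\eta^i$ is a lift of $p$.

\begin{lem}\label{cut}
$E_1(\eta^i)+E_1(S-\eta^i)=E_2(Y)+\ar(u)+\alpha_i(u)\alpha_{i+1}(u)$.
\end{lem}

\begin{proof}
After shifting indices, take $i=0$. Put $l=\ell(u)$ and $V=2\eta^0-S$, so that $V=W-2l$ on $[1,N]$. By the parallelogram law, the left side minus $E_2(Y)$ equals $\frac12(E_1(V)-E_1(W))$.

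Let $Q_0(X)=\sum_1^Nm_kX_k^2-2\sum_1^{N-1}X_kX_{k+1}$. Then $2E_1(V)=Q_0(V)+2V_1V_N$ and $2E_1(W)=Q_0(W)-2W_1W_N$. Since $Dl=0$, the polar form of $Q_0$ satisfies $Q_0(X,l)=X_1l_0+X_Nl_{N+1}$. Expanding gives
\[
\tfrac12\big(E_1(V)-E_1(W)\big)=(W_N-l_0-l_N)(W_1-l_1-l_{N+1})+(l_1l_N-l_0l_{N+1}).
\]
The first term is $\alpha_0\alpha_1$. The second is $\det(A^{-1}u,u)=\ar(u)$.
\end{proof}

\subsection{Equations with a single term}

Fix a common zero $\varepsilon$ of the polynomials (\ref{dr}), with $\varepsilon(\gamma_o)=1$. Let $\cN$ be the finite set of all minimal lifts of all fixed points $p$ with $\varepsilon(\gamma_p)\neq0$. It contains every $\Theta^i$.

Call a nonzero antiperiodic sequence \emph{alternating} if its entries lie in $\{0,\pm1\}$ and its nonzero entries alternate in sign. It then has an odd number of nonzero entries in $[1,N]$.

\begin{lem}\label{edge}
Let $\eta\neq\eta'$ lie in $\cN$. Suppose that $\eta+\eta'$ can be written in no other way as a sum of two elements of $\cN$. Then $D(\eta-\eta')$ is a multiple of an alternating sequence.
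\end{lem}

\begin{proof}
Put $S=\eta+\eta'$, $V=\eta-\eta'$ and $a=DV$. The sequence $a$ is antiperiodic and integral. Suppose it is not a multiple of an alternating sequence. We will find an $r$ for which (\ref{dr}) has exactly one term that is nonzero at $\varepsilon$.

\head{Step 1: choosing $r$}
The sequence $a$ has at least two nonzero entries per period, and one of the following holds.
\begin{enumerate}
\item[(i)] Two successive nonzero entries $a_j,a_{j'}$, with $j<j'<j+N$, have the same sign. Then put $b_j=-a_j$.
\item[(ii)] $|a_j|\geq2$ for some $j$. Then put $j'=j$, and choose $b_j\equiv a_j\pmod2$ with $|b_j|<|a_j|$.
\end{enumerate}
Extend $b$ to an $N$-periodic sequence by setting $b_k=a_k$ for $j<k<j+N$. In both cases $b=a$ on the open interval $(j,j'+N)$. Moreover, for $\iota=\pm1$,
\begin{equation}\label{window}
b=\iota a\text{ on }(i,i+N)\quad\Longrightarrow\quad i\in[j,j']+nN\text{ and }\iota=(-1)^n\text{ for some }n\in\Z.
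\end{equation}
In case (ii) this holds because the interval must avoid $j+N\Z$. In case (i) it holds because the interval cannot contain both $j+nN$ and $j'+nN$, where $b/a$ has opposite signs. In both cases $\iota$ is determined because $a$ does not vanish identically on the interval.

Let $W$ be the $N$-periodic solution of $DW=b$, and put $Y=(S+W)/2$. Then $DY=D\eta+(b-a)/2$ and $b\equiv a\pmod2$. So $Y$ is a $2N$-periodic lift of a point $r$, and $S,W$ agree with the notation of Lemma \ref{cut}.

\head{Step 2: active vectors}
Call $u\in r+L$ \emph{active} if
\[
\varepsilon(\gamma_p)\varepsilon(\gamma_q)\neq0\qquad\text{and}\qquad E_2(Y)+\ar(u)=h(p)+h(q).
\]
For active $u$, Lemma \ref{cut} shows that
\begin{equation}\label{nojump}
\alpha_k(u)\alpha_{k+1}(u)\geq0\quad\text{for all }k.
\end{equation}
Suppose $\alpha_i(u)=0$. Then Lemma \ref{cut} also shows that $\eta^i$ and $S-\eta^i$ lie in $\cN$. By hypothesis they are $\eta,\eta'$ in some order. So $W-2\ell(u)=\iota V$ on $(i,i+N]$ for a sign $\iota$. The same holds at $i$, since $\alpha_i(u)=0$. Applying $D$ and then (\ref{window}), we get
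\begin{equation}\label{zero}
i\in[j,j']+nN\qquad\text{and}\qquad 2\ell(u)=W-(-1)^nV\ \text{ on }[i,i+N].
\end{equation}

\head{Step 3: one active vector}
Since $D(W-V)=0$ on $(j,j'+N)$, there is $u_0\in\R^2$ with $2\ell(u_0)=W-V$ on $[j,j'+N]$. On this interval $Y-\ell(u_0)=\eta$. So $u_0\in r+L$, the corresponding sequence $\eta^j$ is $\eta$, and $\alpha_k(u_0)=0$ for $j\leq k\leq j'$. By Lemma \ref{cut}, $u_0$ is active. Since $\ell_k(A^nu_0)=\ell_{k-nN}(u_0)$, the second condition in (\ref{zero}) says that $u=A^nu_0$.

Evaluating $D(W-V-2\ell(u_0))=b-a$ at $j$ and at $j'+N$ gives
\[
2\alpha_{j-1}(u_0)=a_j-b_j,\qquad 2\alpha_{j'+1}(u_0)=-a_{j'}-b_{j'} .
\]
In both cases (i) and (ii), these numbers are nonzero and have opposite signs.

If $u_0=0$, then $\alpha(u_0)$ is $N$-periodic, so it has opposite signs at $j'+1$ and $j-1+N$. By (\ref{zero}) it has no zero between them. This contradicts (\ref{nojump}). Hence $u_0\neq0$, and $A^nu_0\neq u_0$ for $n\neq0$. By (\ref{zero}), $\alpha(u_0)$ vanishes only on $[j,j']$. By (\ref{nojump}), it has opposite signs for $k\ll0$ and $k\gg0$.

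\head{Step 4: uniqueness}
For any nonzero $u\in r+L$ we have $\alpha_k(u)=W_k-\ell_k(w)$, where $w=(1+A^{-1})u$. The vector $w$ is rational, so it is not on an eigenline, and it lies in the same quadrant as $u$. As $k\to\pm\infty$, the vectors $v_k$ go to infinity along the two edges of $C$. So $\alpha(u)$ has opposite signs for $k\ll0$ and $k\gg0$ exactly when $u\in\pm C$.

It follows that $\ar(u_0)>0$. It also follows, by (\ref{nojump}), that $\alpha(u)$ has a zero for every active $u$ with $\ar(u)>0$. By (\ref{zero}), every such $u$ lies in $A^\Z u_0$.

\head{Step 5: the contradiction}
Suppose $r\in L$. Then $-u_0\in r+L$ has the same area as $u_0$. It also has the same pair of fixed points in $T$, because $Au_0\equiv-u_0\pmod{\Z^2}$. So $-u_0$ is active. But it is not in $A^\Z u_0$, contradicting Step 4. Hence $r$ has least period two.

By (\ref{npos}) and Lemma \ref{pick}, $0\leq n(u_0)=h(r)-E_2(Y)\leq0$. So $E_2(Y)=h(r)$. By Lemma \ref{pick} again, the active vectors with $\ar(u)>0$ represent exactly the elements of $U_r$ with $\varepsilon(\gamma_p)\varepsilon(\gamma_q)\neq0$. By Step 4 there is just one such element. Since $k_{u_0}$ is odd, $\varepsilon(\partial\gamma_r)\neq0$, a contradiction.
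\end{proof}

\subsection{From the polytope to a factorization}

\begin{proof}[Proof of Proposition \ref{key}]
Identify antiperiodic sequences with $\R^N$ by restriction to $[1,N]$. Let $\Pi$ be the convex hull of $D\cN$. Any two points of $D\cN$ differ by an integer vector.

On an edge of $\Pi$, take an endpoint and the point of $D\cN$ on the edge nearest to it. These two points satisfy the hypothesis of Lemma \ref{edge}. So every edge vector of $\Pi$ is an integer multiple of an alternating sequence.

The linear map $a\mapsto\big(\sum_{i<k\leq i+N}a_k\big)_{i=1}^N$ is injective, and it sends alternating sequences to vectors with entries $\pm1$. A plane contains at most two such vectors up to sign. So each 2-face of $\Pi$ has only two edge directions and is a parallelogram. A polytope whose 2-faces are all centrally symmetric is a Minkowski sum of segments, each a translate of an edge \cite[\S3.5]{S}. Hence, up to translation,
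\[
\Pi=[0,a^1]+\dots+[0,a^K]
\]
with alternating sequences $a^j$, not necessarily distinct.

Let $Q=2E_1$, a quadratic form on $\R^N$, and let $I=(i,i']\subset[1,N]$ be an interval. For $\eta\in\cN$ we have $E_1(\eta\pm\mathbf 1_I)\geq E_1(\eta)$, that is, $|D\eta\cdot\mathbf 1_I|\leq\frac12Q(\mathbf 1_I)$. On the other hand $\Theta^i-\Theta^{i'}=\mathbf 1_I$. So the width of $\Pi$ in the direction $\mathbf 1_I$ is exactly $Q(\mathbf 1_I)$. Since $a^j\cdot\mathbf 1_I\in\{0,\pm1\}$, this reads
\[
Q(\mathbf 1_I)=\sum_j|a^j\cdot\mathbf 1_I|=\sum_j(a^j\cdot\mathbf 1_I)^2 .
\]
A quadratic form is determined by its values on the vectors $\mathbf 1_I$. Therefore
\begin{equation}\label{embed}
Q(X)=\sum_{j=1}^K(a^j\cdot X)^2 .
\end{equation}
Evaluating at $\mathbf 1_{[1,N]}$ gives $K=\sum_km_k-2N+4$.

Let $K'$ be the number of $a^j$ with at least three nonzero coordinates. The trace of (\ref{embed}) gives $\sum_km_k\geq K+2K'$, so $K'\leq N-2$. The other $a^j$ are coordinate vectors up to sign. Subtracting their squares from $Q$ leaves
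\[
Q'(X)=\sum_{k=1}^N\big(m'_kX_k^2-2X_kX_{k+1}\big),\qquad X_{N+1}=-X_1,
\]
with integers $m'_k\leq m_k$. This form is a sum of $K'$ squares, so its kernel has dimension at least $N-K'\geq2$.

The kernel consists of the antiperiodic solutions of $X_{k-1}+X_{k+1}=m'_kX_k$, and the space of all solutions has dimension two. So every solution is antiperiodic, and $K'=N-2$. In particular $\sum m'_k=\sum m_k-(K-K')=3N-6$.

Consequently $\Delta^2\prod_k\Delta^{-1}\tau^{m'_k}$ has matrix $I$ and exponent sum $0$. So it is the identity. By (\ref{normal}), $\phi$ is obtained from this word by inserting copies of $\tau$. Hence $\phi$ is positive.
\end{proof}

\subsection{All monodromies}

\begin{lem}\label{hyper}
For $m\geq1$, the open book with monodromy $\Delta^4\tau^{-m}$ has an augmentation.
\end{lem}

\begin{proof}
Represent $\tau^{-m}$ on $T$ by an area preserving twist map that is the identity on an annulus containing $o$. In the meridian framing of $\Delta^4\tau^{-m}$, the suspension flow near $\he$ is $\dot z=-2\pi iz$. The construction of Section \ref{surg} with $\rho=1$ gives $R,\omega,\lambda_0$ on $M$ satisfying (\ref{shs}).

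Over the annulus, $R$ generates a free circle action, with $B$ as one of its orbits and with an annulus as quotient. The rest of $M$ is a thickened torus, with a linear flow on each torus. So $M$ is a torus bundle, and every closed orbit is an essential curve in a fiber. In particular no orbit is contractible.

Since $b_1(M)=1$, the fiber spans $H_2(M;\R)$, and $\omega$ vanishes on it. So $\omega$ is exact. As in Section \ref{cont}, we get a contact form $\lambda$ with no contractible Reeb orbit.

We conclude by a limiting argument, as in \cite{CH}. Choose nondegenerate forms $\lambda^{(n)}\to\lambda$ for the same contact structure, with no contractible orbit of action at most $n$. Fix one nondegenerate form $\lambda'$. By (P2) there are chain maps of algebras $\cA(\lambda')\to\cA(\lambda^{(n)})$ that multiply action by at most a constant independent of $n$. Compose them with the map taking the constant term. The composite vanishes on odd elements. For each orbit $\gamma$ it vanishes on $\partial\gamma$ once $n$ is large, because a constant term in a differential requires a contractible orbit.

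So the odd generators and the elements $\partial\gamma$ generate a proper ideal. The quotient is a nonzero countable commutative $\Q$-algebra, and such an algebra has a homomorphism to $\C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(c)$\Rightarrow$(b). Positive monodromies have augmentations. Suppose $c(\phi)\geq1$ and $\phi$ is not positive, hence not periodic. The element $\Delta^{-1}\tau^2$ is conjugate to $\tau^{-1}$. So the normal forms of Section \ref{mcg} show that $\phi$ is obtained from a conjugate of some $\Delta^4\tau^{-m}$, $m\geq1$, by inserting positive twists. Lemmas \ref{hyper} and \ref{mono} apply.

(b)$\Rightarrow$(a) is immediate.

(a)$\Rightarrow$(c). Suppose $\phi$ is not positive and $c(\phi)<1$. We show that $CH=0$.

If $c(\phi)\leq0$, then either $c(\phi)<0$, or $\phi$ is pseudo-Anosov with $c(\phi)=0$, or $\phi$ is a negative power of a twist. In each case $\phi$ is not right-veering, so $\xi_\phi$ is overtwisted \cite{HKM1}, and (P3) applies. If $c(\phi)>0$, then $\phi$ is not periodic, so $c(\phi)=1/2$.

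Suppose $\phi$ is pseudo-Anosov. By Proposition \ref{key} and the Nullstellensatz, $1=\sum_rP_r\,\partial\gamma_r$ for some rational polynomials $P_r$ in the $\gamma_p$. The $\gamma_p$ are even cycles, so $1=\partial\big(\sum_rP_r\gamma_r\big)$. Hence $CH=0$.

It remains to treat $\phi=\Delta^2\tau^m$. Since $\Delta^2=(\tau'\tau^2)^2$, the class $\Delta^2\tau^{-4}=\tau'\cdot\tau^2\tau'\tau^{-2}$ is positive. So $m\leq-5$. Consider
\[
\psi=\Delta^2\tau_{(1,2)}\tau^{-5},
\]
which is obtained from $\phi$ by inserting positive twists. The matrix of $\tau_{(1,2)}\tau^{-5}$ has trace $22$, so the twist coefficient of this class is an integer. The class moves the direction $(1,0)$ by less than half a turn, so this integer is $0$. Thus $\psi$ is pseudo-Anosov, with $c(\psi)=1/2$, trace $-22$ and exponent sum $2$.

If $\psi$ were positive, it would be a product $\tau_v\tau_w$, whose trace is $2-\det(v,w)^2$. This is impossible, as $24$ is not a square. So $CH(\xi_\psi)=0$ by the pseudo-Anosov case, and $CH(\xi_\phi)=0$ by Lemma \ref{mono}.
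\end{proof}

\end{document}
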